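\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\II}{\mathrm{II}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\Cusp}{Cusp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[The cuspidal locus for intersections of quadrics]
{On the cuspidal locus in the dual varieties of intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda and Minagawa proved that the cuspidal locus in the dual variety of a Segre quartic surface is empty or irreducible. We prove this, in every dimension, for all smooth complete intersections of any number of quadrics, and for all integral complete intersections of two quadrics, whatever their singularities. Both results are optimal: in every dimension at least two, the statement fails for some normal complete intersection of $c$ quadrics whenever $c\ge3$, and for some smooth complete intersection of any multidegree containing an integer greater than two. We also prove the statement for all smooth surfaces cut out by quadrics, and for all smooth varieties which are cut out by quadrics and not covered by lines.
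\end{abstract}

\maketitle

\section{Introduction}
Hitchin's form of the Penrose correspondence \cite{Hi} produces a 3-dimensional Einstein-Weyl manifold from a family of smooth rational curves on a complex surface. Honda and Nakata \cite{HN} allowed the curves to have nodes, and Honda \cite{H} found that the minimal compact surfaces for curves with one node are the Segre quartic surfaces. These are intersections of two quadrics in $\PP^4$, and the Einstein-Weyl manifold is an open part of the dual variety. One piece of its boundary consists of the hyperplanes for which the node has turned into a cusp. This piece makes sense for any complex projective variety $X\subset\PP^N$. The {\em cuspidal locus} $\Cusp(X)$ is the closure of the set of hyperplanes whose section has an $A_2$-singularity at a smooth point of $X$.

The main theorem of Honda and Minagawa \cite[Corollary 5.2]{HM} says that the cuspidal locus of a Segre surface is empty or irreducible. They show more precisely that it is empty for two of the sixteen types of Segre surfaces, birational to the surface for seven types, and birational to a double covering of it for the other seven. Their proof rests on the geometry of curves of degree at most four and on the list of lines on each surface. For Segre products of projective spaces, the corresponding problem was treated by Weyman and Zelevinsky \cite{WZ}; see also \cite{Tev}. An analogous irreducibility theorem for general hyperplane arrangements, together with a reducible example, is in \cite{KKT}.

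This article determines all multidegrees of complete intersections to which the theorem of Honda and Minagawa extends. As in their theorem, no genericity is assumed. Section \ref{s:cl} reduces the problem to the study of a determinantal divisor in the incidence variety.

In Section \ref{s:q} we consider a variety $X$ of dimension $n$ and codimension $c$ which is cut out by quadrics. We show that {\em if $X$ is smooth and every free line $l\subset X$ satisfies $-K_X\cdot l\le\max\{n/2,\,n+1-c\}$, then the cuspidal locus is empty or irreducible}. This is Theorem \ref{thm:gen}, which also allows some singularities. It follows that {\em the cuspidal locus of every smooth complete intersection of $c\ge2$ quadrics in $\PP^N$ is irreducible, of codimension two and of degree $3(c-1)2^c\binom{N-2}{c-1}$} (Corollary \ref{cor:ci}). The idea is that two components would split the tangent bundle, and that this splitting would put a holomorphic connection on the hyperplane bundle.

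In Section \ref{s:two} we allow arbitrary singularities, and show that {\em the cuspidal locus of every integral complete intersection of two quadrics is empty or irreducible} (Theorem \ref{thm:two}). It is empty if all quadrics of the pencil are singular. Otherwise, let $d$ be the degree of the minimal polynomial of the pencil. Then {\em the locus is empty for $d\le3$, and birational to a $(d-3)$-sheeted covering of the variety for $d\ge4$}. The three cases of \cite{HM} are $d=3,4,5$ in dimension two.

Section \ref{s:conc} gives two families of examples with reducible cuspidal locus, and then our main result (Theorem \ref{thm:main}). {\em Fix a dimension $n\ge2$ and a multidegree $(d_1,\dots,d_c)$ with all $d_i\ge2$. The cuspidal locus is empty or irreducible for all smooth complete intersections of this type if and only if every $d_i$ equals two, and for all integral ones if and only if in addition $c\le2$.}

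In the Appendix we return to Segre surfaces and find the birational type of the cuspidal locus. {\em Among the fourteen types for which it is non-empty, it is rational for twelve, and birational to a Kummer surface for one.} The last type is the smooth one, where it is of general type by \cite[Proposition 5.4]{HM}.

\section{Cuspidal locus}\label{s:cl}
\subsection{The Hessian on the incidence variety}
Let $X\subset\PP^N=\PP(V)$ be an integral closed subvariety of dimension $n\ge1$ and codimension $c\ge1$. We write $T$ for the tangent bundle of $X_\reg$ and $\II$ for the second fundamental form. Let $I$ be the variety of pairs $(p,H)$, where $p\in X_\reg$ and $H$ is a hyperplane tangent to $X$ at $p$. It has projections $\pi_1$ to $X_\reg$ and $\pi_2$ to the dual projective space. The first is a $\PP^{c-1}$-bundle, so $I$ is smooth of dimension $N-1$.

We use the local description of \cite[Section 2.1]{HM}. In suitable affine coordinates $(u,z)\in\CC^n\times\CC^c$, the variety $X$ is locally a graph $z=F(u)$, and $\II=F''(u)$. The tangent hyperplanes at $u=u_0$ are
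\[
\lambda\cdot\big(z-F(u_0)-F'(u_0)(u-u_0)\big)=0,\qquad[\lambda]\in\PP^{c-1}.
\]
The Hessians $\lambda\cdot F''(u_0)$ define a symmetric form
\[
h:\pi_1^*T\otimes\pi_1^*T\longrightarrow M:=\pi_1^*\OO(1)\otimes\pi_2^*\OO(1).
\]
The line bundle $M$ has degree one on the fibers of $\pi_1$. We denote by $D\subset I$ the zero scheme of $\det h$.

To study a given point $(p,H)$, we always choose the coordinates so that $p$ is the origin and $F'(0)=0$. Then $f=\lambda\cdot F$ is a local equation of $H|_X$. A tangent vector to $I$ is a pair $(w,\mu)\in\CC^n\times(\CC^c/\CC\lambda)$, and
\begin{equation}\label{dpi}
d\pi_2(w,\mu)=\mu\cdot z-f''(w,u)\pmod{\lambda\cdot z}.
\end{equation}
In particular $\ker d\pi_2=\ker h\times\{0\}$. Put $k=\dim\ker h$. Near $(p,H)$, the form $h$ is the orthogonal sum of a non-degenerate form and a symmetric $k\times k$ matrix $A$ which vanishes at $(p,H)$. The differential of $A$ there is
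\begin{equation}\label{delta}
\delta(w,\mu)=\big(f'''(w,\cdot,\cdot)+\mu\cdot F''\big)\big|_{\ker h}\in\Sym^2(\ker h)^*.
\end{equation}

We call $(p,H)$ a {\em cusp} if $H|_X$ has an $A_2$-singularity at $p$. This means that $\ker h$ is a line $\CC v$ and $f'''(v,v,v)\ne0$. If $I_\cusp$ is the set of cusps, then $\Cusp(X)$ is the closure of $\pi_2(I_\cusp)$. We write $\langle p,v\rangle$ for the line through $p$ with direction $v$.

\begin{lemma}\label{lem:cusp}
A point $(p,H)\in D$ is a cusp if and only if $D$ is a smooth divisor at this point and $\pi_2|_D$ is an immersion there. In that case the tangent space of the image consists of the hyperplanes containing $\langle p,v\rangle$. In particular, $I_\cusp$ is open in $D$, and $\Cusp(X)$ is empty or of pure dimension $N-2$.
\end{lemma}

\begin{proof}
The scheme $D$ is defined by $\det A$, so it is a smooth divisor exactly when $k=1$ and $\delta\ne0$. Its tangent space is then $\ker\delta$, and $\pi_2|_D$ is an immersion exactly when $\delta(v,0)\ne0$, that is, when $f'''(v,v,v)\ne0$. The linear forms \eqref{dpi} vanish on $\langle p,v\rangle$, and the hyperplanes containing this line form a $\PP^{N-2}$. This identifies the tangent space.
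\end{proof}

\subsection{Varieties cut out by quadrics}
We say that $X$ is {\em cut out by quadrics} if its ideal sheaf is generated by quadrics. The first assertion below is well known; see \cite{IR}.

\begin{lemma}\label{lem:quad}
Suppose that $X$ is cut out by quadrics.
\begin{enumerate}
\item For $0\ne v\in T_p$, we have $\II(v,v)=0$ if and only if $\langle p,v\rangle\subset X$.
\item Every component of $I_\cusp$ dominates $X$. If $c=1$, then $I_\cusp=\emptyset$.
\item The map $\pi_2:I_\cusp\to\Cusp(X)$ is birational. In particular it induces a bijection between the irreducible components.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\II(v,v)=0$, then $F(tv)=O(t^3)$. A quadric containing $X$ then vanishes to order three on $\langle p,v\rangle$, so it contains this line. The converse in (1) is clear.

At a cusp, $f(tv)$ is not identically zero. Hence $\langle p,v\rangle\not\subset X$ and $\II(v,v)\ne0$. As $\lambda\cdot\II(v,v)=0$, this forces $c\ge2$. It also shows that $\delta(0,\mu)\ne0$ for some $\mu$, so $\pi_1|_D$ is a submersion at the cusp. This proves (2).

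Let $H$ be a smooth point of $\Cusp(X)$. By Lemma \ref{lem:cusp}, all cusps $(p,H)$ over $H$ have the same line $\langle p,v\rangle$. Some quadric contains $X$ but not this line, and it cuts the divisor $2p$ on the line. Thus $H$ determines $p$. Since $\pi_2$ is an immersion on $I_\cusp$, this proves (3).
\end{proof}

\section{Irreducibility for an arbitrary number of quadrics}\label{s:q}
In this section $X$ is cut out by quadrics and $c\ge2$. A line $l\subset X_\reg$ is called {\em free} if its normal bundle $N_{l/X}$ is globally generated. We use two standard facts \cite[II.3]{Ko}. The free lines form a smooth open subset of the scheme of lines on $X$, of dimension $h^0(N_{l/X})$ at $l$. Also, every line in $X_\reg$ which meets a suitable dense open subset of $X$ is free.

We assume the following two conditions, up to Theorem \ref{thm:gen}.
\begin{itemize}
\item[(a)] Some closed subset $\Sigma\subset X$ of codimension at least two contains $\Sing X$ and all lines on $X$ that meet $\Sing X$.
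\item[(b)] Every free line $l$ satisfies $-K_X\cdot l\le\max\{n/2,\ n+1-c\}$.
\end{itemize}

\subsection{Hyperplanes tangent along lines}

\begin{lemma}\label{lem:line}
Let $l=\langle p,v\rangle$ be a line in $X_\reg$, and let $\Lambda$ be the set of hyperplanes $H$ such that $(p,H)\in I$ and $v\in\ker h$ at $(p,H)$.
\begin{enumerate}
\item If $N_{l/X}\simeq\OO(1)^{\oplus a}\oplus\OO^{\oplus b}$, then $\Lambda$ is a projective space of dimension $c-b-1$.
\item If $f'''(v,v,\cdot)=0$ for every $H\in\Lambda$, then $l$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
0\longrightarrow N^*_{X/\PP^N}(1)|_l\longrightarrow N^*_{l/\PP^N}(1)=\OO^{\oplus(N-1)}\longrightarrow N^*_{l/X}(1)\longrightarrow0.
\]
The last term is $\bigoplus\OO(k_i)$ with $k_i\ge0$, and $l$ is free if and only if all $k_i\le1$. The bundle $N^*_{X/\PP^N}(2)|_l$ is globally generated, so the first term has no $H^1$. Therefore the $(N-1)$-dimensional space of linear forms vanishing on $l$ surjects onto $H^0(N^*_{l/X}(1))$.

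If such a linear form restricts to the function $f$ on $X$, its image is the section
\[
s(t)=f'(tv)=f'(0)+tf''(v,\cdot)+\tfrac12t^2f'''(v,v,\cdot)+\cdots.
\]
So $\Lambda$ corresponds to the forms for which $s$ vanishes to order at least two at $p$. In case (1) this means $s=0$. These forms make up a vector space of dimension $N-1-(a+2b)=c-b$, since $a+b=n-1$. If $l$ is not free, some $k_i\ge2$, and some $s$ vanishes to order exactly two at $p$. This proves (2).
\end{proof}

Let $\Theta\subset I$ be the closure of the set of points $(p,H)$ at which $\ker h$ contains the direction of a free line through $p$.

\begin{lemma}\label{lem:theta}
The set $\Theta$ has codimension at least three in $I$. It is empty if $-K_X\cdot l\le n+1-c$ for all free lines $l$.
\end{lemma}

\begin{proof}
Take a component of the variety of free lines. Its members have normal bundle $\OO(1)^{\oplus a}\oplus\OO^{\oplus b}$, where $a+2=-K_X\cdot l$ and $a+b=n-1$. If $a+2\le n+1-c$, then $b\ge c$, and the component contributes nothing to $\Theta$ by Lemma \ref{lem:line}. Otherwise $a+2\le n/2$ by (b), which means $b-a\ge3$. The pairs $(l,p)$ with $p\in l$ depend on $2a+b+1=n+a$ parameters. Hence the contribution has dimension at most
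\[
(n+a)+(c-b-1)=N-1-(b-a)\le N-4.\qedhere
\]
\end{proof}

\subsection{A splitting of the tangent bundle}
Fix a dense open subset $U_0\subset X\setminus\Sigma$ such that all lines on $X$ meeting $U_0$ are free, and put $I_0=\pi_1^{-1}(U_0)$.

The passage from local to global in the next proof is a relative version of an argument of Kerner and Vinnikov \cite[Theorem 3.1]{KV} for matrices of linear forms. A related decomposition theorem for reducible Hessians of cubics is proved in \cite{BFP}.

\begin{proposition}\label{prop:split}
The scheme $D$ is a divisor, and it is reduced on $I_0$. If at least two components of $D$ dominate $X$, then $T|_{U_0}$ has an endomorphism $e\ne0,1$ such that
\begin{equation}\label{idem}
e^2=e\quad\text{and}\quad\II(e\xi,\eta)=\II(\xi,e\eta)\ \text{ for all }\xi,\eta\in T.
\end{equation}
\end{proposition}

\begin{proof}
We work on $I_0$. Take a point outside $\Theta$ at which $h$ has corank $k$. The quadrics in the image of $\delta$ have no common zero in $\PP(\ker h)$. Indeed, a common zero $v$ would satisfy $\II(v,v)=0$ by \eqref{delta}, so it would be the direction of a line on $X$, and this line is free. Hence $\delta$ has rank at least $k$. It follows that, outside $\Theta$, the locus of corank $k$ has codimension at least $k$, and $D$ is smooth at the points of corank one. Together with Lemma \ref{lem:theta}, this gives the first assertion.

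Now suppose $D=D_1+D_2$ on $I_0$, with non-zero effective divisors $D_i$ having no common component. Let $Z$ be the scheme $D_1\cap D_2$. It is empty or a local complete intersection of codimension two, so it has no embedded components.

Take a general point of a component of $Z$. It lies outside $\Theta$, and the corank there is at most two. The corank is exactly two because $D$ is singular along $Z$. A linear system of binary quadrics without base points contains two independent squares. So the quadratic part $\det\circ\,\delta$ of $\det A$ has rank at least two. Write $\det A=r_1r_2$, where $r_i$ is a local equation of $D_i$. Then $dr_1$ and $dr_2$ are independent, and $Z$ is smooth at our point. The corank is two at all nearby points of $Z$, so the entries of $A$ lie in the ideal $(r_1,r_2)$. Since $A$ has size two, the same holds for its adjugate matrix. Thus $h^{-1}$ is locally the sum of a term with denominator $r_1$ and a term with denominator $r_2$.

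Put $\EE=\pi_1^*(T\otimes T)\otimes M^{-1}$ and consider the Koszul sequence
\[
0\longrightarrow\EE\longrightarrow\EE(D_1)\oplus\EE(D_2)\longrightarrow\EE(D)\longrightarrow\EE(D)|_Z\longrightarrow0.
\]
We have shown that the image of $h^{-1}\in H^0(\EE(D))$ in the last term vanishes at the generic points of $Z$. Hence it is zero. On a fiber $\PP^{c-1}$ of $\pi_1$, the bundle $\EE$ is a sum of copies of $\OO(-1)$. As $c\ge2$, all direct images of $\EE$ vanish, and $H^0(I_0,\EE)=H^1(I_0,\EE)=0$. We obtain a unique decomposition
\[
h^{-1}=g_1+g_2,\qquad g_i\in H^0(I_0,\EE(D_i)).
\]
By uniqueness the $g_i$ are symmetric. Neither is zero, since $h^{-1}$ has a pole along both $D_1$ and $D_2$.

View $h$ as a map $\pi_1^*T\to\pi_1^*T^*\otimes M$, and put $e=g_1h=1-g_2h$. The two expressions show that $e$ is regular outside $Z$, hence everywhere. So $e$ is the pull-back of an endomorphism of $T|_{U_0}$, and $e\ne0,1$. In the same way $hg_2$ is regular. Therefore $g_1hg_2=eg_2=g_1(hg_2)$ is regular outside $Z$. It is then a section of $\EE$, so it vanishes, and $e(1-e)=g_1hg_2h=0$. Finally $he=hg_1h$ is symmetric at every $(p,H)$, which is the second equation of \eqref{idem}.
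\end{proof}

\begin{proposition}\label{prop:ext}
An endomorphism $e$ of $T|_{U_0}$ satisfying \eqref{idem} extends to $X\setminus\Sigma$.
\end{proposition}

\begin{proof}
Otherwise $e$ has a pole, of order $m\ge1$ say, along a prime divisor $\Delta\subset X\setminus\Sigma$. Let $p$ be a general point of $\Delta$ and $y$ a local equation of $\Delta$. Then $\nu=y^me$ is regular near $p$, $\nu(p)\ne0$, and $\nu^2=y^m\nu$.

We claim that every non-zero vector in the image of $\nu(p)$ is the direction of a free line. Extend the vector to a local vector field $v=\nu\xi$. From \eqref{idem} we get the identity
\begin{equation}\label{pole}
F''(v,v)=y^mF''(\xi,v)
\end{equation}
near $p$. At $p$ it gives $\II(v,v)=0$. So $l=\langle p,v\rangle$ lies on $X$, and it lies in $X_\reg$ by (a). Let $H$ be tangent to $X$ at $p$, with $v(p)\in\ker h$. Multiply \eqref{pole} by the corresponding constant vector $\lambda$ and differentiate at $p$ in any direction $w$. The result is
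\[
f'''(v,v,w)+2f''(v,\partial_wv)=(\partial_wy^m)\,f''(\xi,v).
\]
Both terms containing $f''$ vanish, since $v(p)\in\ker h$. Thus $f'''(v,v,\cdot)=0$, and $l$ is free by Lemma \ref{lem:line} (2). This proves the claim.

The form $(\xi,\eta)\mapsto h(\nu\xi,\eta)$ on $T_p$ is symmetric, so it descends to the non-zero space $T_p/\ker\nu(p)$. It depends linearly on $\lambda$. Hence it degenerates on a non-empty subset of $\pi_1^{-1}(p)=\PP^{c-1}$ of dimension at least $c-2$. At each point of this subset, $\ker h$ contains a non-zero vector $\nu\xi$, and so the point lies in $\Theta$. Letting $p$ move in $\Delta$, we obtain $\dim\Theta\ge(n-1)+(c-2)=N-3$. This contradicts Lemma \ref{lem:theta}.
\end{proof}

\subsection{Non-existence of the splitting}
The next proposition holds for any projective variety. For surfaces, the connection in its proof is given by the first-order coefficients of the classical Laplace equation of a conjugate net. Our use of the Lie bracket follows Beauville's treatment of split tangent bundles \cite{Be}.

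\begin{proposition}\label{prop:conn}
Let $U\subset X_\reg$ be an open subset containing a complete curve. Then there is no decomposition $T|_U=T_1\oplus T_2$ into non-zero subbundles with $\II(T_1,T_2)=0$.
\end{proposition}

\begin{proof}
Suppose there is one, and denote by a subscript $1$ the projection to $T_1$. Let $x$ be a local generator of $\OO(-1)\subset V\otimes\OO_U$, regarded as a $V$-valued function. For vector fields $\xi\in T_1$ and $\eta\in T_2$, the equation $\II(\xi,\eta)=0$ means that
\[
\eta(\xi x)\equiv\zeta x\pmod{\OO x}
\]
for a vector field $\zeta$, which is unique. Put $\Psi_x(\eta)\xi=(\zeta-[\eta,\xi])_1$. This is $\OO$-linear in $\xi$, since multiplying $\xi$ by a function $\varphi$ produces the same extra term $(\eta\varphi)\xi$ in $\zeta$ and in $[\eta,\xi]$. It is $\OO$-linear in $\eta$ because $\eta_1=0$. So we can define
\[
\theta_x(\eta)=\operatorname{tr}\Psi_x(\eta)/\operatorname{rank}T_1\qquad(\eta\in T_2).
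\]
If $x$ is replaced by $\varphi x$ with $\varphi$ invertible, then $\zeta$ becomes
\[
\zeta+(\eta\log\varphi)\,\xi+(\xi\log\varphi)\,\eta.
\]
Hence $\theta_{\varphi x}(\eta)=\theta_x(\eta)+\eta\log\varphi$.

Exchanging the two summands, we define $\theta_x$ on $T_1$ as well. We get holomorphic 1-forms with $\theta_{\varphi x}=\theta_x+d\log\varphi$. Thus $\nabla x=\theta_x\otimes x$ is a holomorphic connection on $\OO(-1)|_U$. Its pull-back to the normalization of a complete curve in $U$ is a holomorphic connection on a line bundle of negative degree, which is impossible.
\end{proof}

\begin{theorem}\label{thm:gen}
Let $X\subset\PP^N$ be an integral variety which is cut out by quadrics and satisfies {\rm(a)} and {\rm(b)}, with $c\ge2$. Then exactly one component of $D$ dominates $X$, and $\Cusp(X)$ is empty or irreducible.
\end{theorem}

\begin{proof}
The divisor $D$ has degree $n$ on the fibers of $\pi_1$, so some component dominates $X$. If two did, Propositions \ref{prop:split} and \ref{prop:ext} would give an endomorphism $e\ne0,1$ over $X\setminus\Sigma$ satisfying \eqref{idem}. Its image and kernel are complementary subbundles, orthogonal for $\II$. A general linear section of $X$ of dimension one misses $\Sigma$, so this contradicts Proposition \ref{prop:conn}. The last assertion follows from Lemmas \ref{lem:cusp} and \ref{lem:quad}.
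\end{proof}

\begin{corollary}\label{cor:noline}
Let $X$ be smooth and cut out by quadrics. If $X$ is a surface, or if $X$ is not covered by lines, then $\Cusp(X)$ is empty or irreducible.
\end{corollary}

\begin{proof}
We may assume $c\ge2$ by Lemma \ref{lem:quad}. If $X$ is not covered by lines, it has no free line, and Theorem \ref{thm:gen} applies. If $X$ is a surface covered by lines, a hyperplane section which is singular at $p$ contains a line through $p$, so there is no cusp.
\end{proof}

\begin{corollary}\label{cor:ci}
Let $X\subset\PP^N$ be a smooth complete intersection of $c\ge2$ quadrics, of dimension $n\ge1$. Then $D$ is an integral divisor of bidegree $(2c-2,n)$ in $I=X\times\PP^{c-1}$. The cuspidal locus is non-empty, irreducible and birational to $D$, and
\[
\deg\Cusp(X)=3(c-1)\,2^c\binom{N-2}{c-1}.
\]
\end{corollary}

\begin{proof}
Here $\PP^{c-1}$ is the space of quadrics containing $X$, and $\pi_2$ sends a point and a quadric to the polar hyperplane. So $\pi_2^*\OO(1)=\OO(1,1)$ and $\pi_2$ is finite. As $-K_X=\OO(n+1-c)$, Theorem \ref{thm:gen} applies, and $\Theta=\emptyset$ by Lemma \ref{lem:theta}.

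Suppose that $D$ has a component $\pi_1^{-1}(\Delta)$, with $\Delta$ a prime divisor of $X$. The restriction of $\pi_2$ to it is generically an immersion. At a general point $(p,H)$ of it we therefore have $\ker h=\CC v$ with $v$ transverse to $\Delta$. Since $D$ contains the whole fiber over $p$, we have $\delta(0,\mu)=0$ for all $\mu$, and hence $\langle p,v\rangle\subset X$. These lines form an irreducible family, pass through the general points of $\Delta$, and do not lie in $\Delta$. So they sweep out a dense subset of $X$, and some of them are free. This contradicts $\Theta=\emptyset$.

Thus $D$ is irreducible, and it is reduced by Proposition \ref{prop:split}. As $\pi_2|_D$ is finite, Lemma \ref{lem:cusp} shows that $I_\cusp$ is dense in $D$. By Lemma \ref{lem:quad}, $D\to\Cusp(X)$ is birational. The class of $D$ is $2\pi_1^*K_X+nM$ with $M=\OO(2,1)$, which is $(2c-2,n)$. Its intersection number with $\OO(1,1)^{N-2}$ is
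\[
2^c\left((2c-2)\binom{N-2}{n-1}+n\binom{N-2}{n}\right).
\]
This is the stated number, because $N-2=n+c-2$.
\end{proof}

\section{Intersections of two quadrics with arbitrary singularities}\label{s:two}
Now let $X\subset\PP^{n+2}=\PP(V)$ be any integral complete intersection of two quadrics, with $n\ge1$. Condition (a) may fail, as it does for singular Segre surfaces, so a different argument is needed.

\subsection{A criterion for cusps}
We regard the quadrics containing $X$ as a pencil of symmetric bilinear forms on $V$. Then $I=X_\reg\times\PP^1$, and the hyperplane corresponding to $([x],Q)$ is $Q(x,\cdot)=0$.

\begin{lemma}\label{lem:crit}
Let $Q,B$ be a basis of the pencil and $[x]\in X_\reg$. Then $([x],Q)$ is a cusp if and only if $Q$ is non-degenerate and the vector $v$ defined by $Q(v,\cdot)=B(x,\cdot)$ satisfies $B(x,v)=0$ and $B(v,v)\ne0$.
\end{lemma}

\begin{proof}
The linear forms $Q(x,\cdot)$ and $B(x,\cdot)$ are independent. Their common kernel $\hat T$ is the tangent space at $x$ of the affine cone over $X$. For an arc $x(t)=x+tv+t^2w+\cdots$ on this cone,
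\begin{equation}\label{arc}
\begin{aligned}
Q(x,x(t))&=-\tfrac12Q\big(x(t)-x,\,x(t)-x\big)\\
&=-\tfrac12Q(v,v)t^2-Q(v,w)t^3+\cdots.
\end{aligned}
\end{equation}
So $h$ is the form $-Q$ on $\hat T/\CC x$. After adding multiples of $x$, the elements of $\ker h$ are represented by the vectors $v\in\hat T$ with $Q(v,\cdot)=\beta B(x,\cdot)$ for some $\beta\in\CC$. From $B(x(t),x(t))=0$ we get $2B(x,w)=-B(v,v)$. So for such a vector $v$, the coefficient of $t^3$ in \eqref{arc} is $\frac12\beta B(v,v)$.

At a cusp, this coefficient is non-zero for every non-zero element of $\ker h$. We may therefore choose $v$ with $\beta=1$, and then $B(x,v)=0$ and $B(v,v)\ne0$. Suppose $Q(v_0,\cdot)=0$ for some $v_0\ne0$. Then $B(x,v_0)=Q(v,v_0)=0$, so $v_0\in\hat T$, and $v_0\notin\CC x$. Thus $v_0$ represents a non-zero element of $\ker h$ with $\beta=0$, which is impossible. Hence $Q$ is non-degenerate.

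Conversely, assume the stated conditions. As $Q(x,v)=B(x,x)=0$, we have $v\in\hat T\setminus\CC x$. Since $Q$ is non-degenerate, $v$ spans $\ker h$, and the coefficient of $t^3$ is non-zero.
\end{proof}

In particular there is no cusp if all members of the pencil are degenerate. Suppose from now on that this is not the case. Choose a non-degenerate member $B$ such that no component of $I_\cusp$ lies in $X\times\{B\}$. The other members are
\[
Q_\lambda=B\big((\lambda-S)\,\cdot\,,\,\cdot\,\big),\qquad\lambda\in\CC,
\]
for an operator $S$ which is self-adjoint for $B$. Let $m(t)$ be the minimal polynomial of $S$, let $d$ be its degree, and let $a_1,\dots,a_r$ be its distinct roots. The number $d$ is the sum, over the eigenvalues, of the size of the largest Jordan block. So it can be read off from the Segre symbol of the pencil.

For $x\in V$, define a polynomial $P_x$ of degree less than $d$ by
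\begin{equation}\label{Px}
\frac{P_x(t)}{m(t)}=B\big(x,(t-S)^{-1}x\big)=\sum_{j\ge0}\frac{B(x,S^jx)}{t^{j+1}}.
\end{equation}
For diagonal pencils its roots are Jacobi's elliptic coordinates. For smooth $X$, an equivalent polynomial appears in the work of Jeong \cite{Je} as the discriminant of the second fundamental form.

By \eqref{Px}, $[x]\in X$ if and only if $\deg P_x\le d-3$. If $[x]\in\Sing X$, then $x$ is an eigenvector of $S$, and $P_x=0$. For $Q=Q_\lambda$, the vector in Lemma \ref{lem:crit} is $v=(\lambda-S)^{-1}x$. The function \eqref{Px} has value $B(x,v)$ and derivative $-B(v,v)$ at $t=\lambda$. We conclude that, for any $x\in V\setminus\{0\}$, the pair $([x],Q_\lambda)$ is a cusp if and only if
\begin{equation}\label{cond}
\deg P_x\le d-3,\qquad P_x(\lambda)=0,\qquad P_x'(\lambda)\ne0,\qquad m(\lambda)\ne0.
\end{equation}

\subsection{Irreducibility}

\begin{theorem}\label{thm:two}
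Let $X$ be an integral complete intersection of two quadrics, of any positive dimension. If all quadrics of the pencil are singular, or if $d\le3$, then $\Cusp(X)$ is empty. Otherwise $\Cusp(X)$ is irreducible, and it is birational to a generically finite covering of $X$ of degree $d-3$.
\end{theorem}

\begin{proof}
The assertions about emptiness follow from Lemma \ref{lem:crit} and \eqref{cond}. Let $d\ge4$. The algebra $R=\CC[t]/(m)$ acts on $V$ through $S$. We identify its elements with polynomials of degree less than $d$. Since $(g(S)^2-g(t)^2)(t-S)^{-1}$ is a polynomial in $t$, we have
\begin{equation}\label{equiv}
P_{gx}=g^2P_x\quad\text{in }R.
\end{equation}
Moreover $P_x(a_i)=B(x,m_i(S)x)$, where $m_i=m/(t-a_i)$. This is a non-zero quadratic form in $x$, because $m_i(S)$ is self-adjoint and non-zero. Hence
\[
V^\circ=\{x\in V\mid P_x\in R^\times\}
\]
is a dense open subset of $V$.

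The squaring map $R^\times\to R^\times$ is an \'etale Galois covering with group $\Gamma=\{g\mid g^2=1\}\simeq\{\pm1\}^r$. Indeed, to give a square root of a unit $P$ is the same as to give square roots of $P(a_1),\dots,P(a_r)$. Put $\Phi=\{y\in V\mid P_y=1\}$. By \eqref{equiv}, the map
\begin{equation}\label{cover}
\Phi\times R^\times\longrightarrow V^\circ,\qquad(y,g)\longmapsto gy
\end{equation}
is the pull-back of this covering by $x\mapsto P_x$. Since $V^\circ$ and $R^\times$ are irreducible, $\Gamma$ acts transitively on the irreducible components of $\Phi$. Fix one component $\Phi_0$.

Let $E$ be the set of pairs $(P,\lambda)\in R^\times\times\CC$ satisfying \eqref{cond} with $P$ in place of $P_x$. Writing $P=(t-\lambda)G$ with $\deg G\le d-4$, we identify $E$ with a non-empty open subset of the affine space of pairs $(G,\lambda)$. The \'etale covering
\[
\tilde E=\{(g,\lambda)\mid(g^2,\lambda)\in E\}\longrightarrow E
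\]
is obtained by adjoining square roots of the $r$ functions $(a_i-\lambda)G(a_i)$. No product of a non-empty set of these functions is a square in $\CC(E)$: if the $i$-th function occurs, the product vanishes to order one along the hyperplane $\lambda=a_i$. By Kummer theory, $\tilde E$ is irreducible.

As $\tilde E$ is stable under $\Gamma$ and $\Phi=\Gamma\Phi_0$, the map $(y,g,\lambda)\mapsto([gy],Q_\lambda)$ sends the irreducible variety $\Phi_0\times\tilde E$ onto
\[
\big\{([x],Q)\in I_\cusp\ \big|\ x\in V^\circ,\ Q\ne B\big\}.
\]
In particular this open subset of $I_\cusp$ is non-empty, so $\PP(V^\circ)$ meets $X$. It is dense in $I_\cusp$, by Lemma \ref{lem:quad} (2) and the choice of $B$. Thus $I_\cusp$ is irreducible. By Lemma \ref{lem:quad} (3), it is birational to $\Cusp(X)$.

Finally, every unit of $R$ has the form $P_x$, by \eqref{equiv}. So for a general $[x]\in X$, the polynomial $P_x$ has $d-3$ simple roots, none of which is a root of $m$. Hence $I_\cusp\to X$ has degree $d-3$.
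\end{proof}

For Segre surfaces, $d=3$ for the symbols $[1(11)(11)]$ and $[(11)(12)]$, $d=4$ for the seven symbols with one pair of parentheses, and $d=5$ for the seven symbols with none. This recovers the three cases of \cite{HM}.

\section{Reducible examples, and conclusions}\label{s:conc}
\subsection{Three or more quadrics}

\begin{proposition}\label{prop:ex1}
For all $n\ge2$ and $c\ge3$, there is a normal $n$-dimensional complete intersection of $c$ quadrics whose cuspidal locus is reducible. For $n=2c-4$ there is one whose cuspidal locus has at least $c-1$ components.
\end{proposition}

\begin{proof}
Let $k\ge2$. For $1\le j\le k$, let $Y_j\subset\PP(V_j)$ be a smooth complete intersection of $c_j\ge1$ quadrics, of dimension $n_j\ge1$, and let $\hat Y_j\subset V_j$ be its affine cone. Let $q_j$ be a quadratic form on $V_j$ which cuts a smooth divisor on $Y_j$. Define
\[
X=\Big\{[x_1,\dots,x_k]\in\PP\Big(\bigoplus V_j\Big)\ \Big|\ x_j\in\hat Y_j,\ \sum q_j(x_j)=0\Big\}.
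\]
This is a complete intersection of $1+\sum c_j$ quadrics, of dimension $\sum n_j+k-2$. Since $q_j$ has no critical point on $\hat Y_j\setminus\{0\}$, the scheme $X$ is smooth where all $x_j\ne0$. The locus $x_j=0$ has codimension $n_j+1\ge2$ in $X$. So $X$ is normal by Serre's criterion, and it is integral because it is connected.

Put $W_j=\{y\in\hat Y_j\mid q_j(y)=1\}$. This is the affine part of the smooth complete intersection of $c_j+1$ quadrics in $\PP(V_j\oplus\CC)$ whose last equation is $q_j(y)=y_0^2$. By Corollary \ref{cor:ci}, the divisor $D$ of this complete intersection is integral, of bidegree $(2c_j,n_j)$, and its general point is a cusp. So $D$ is not the divisor, of bidegree $(0,1)$, on which the hyperplane does not involve $y_0$, and it does not lie over $y_0=0$. Therefore some linear form on $V_j$ has a critical point of type $A_2$ on $W_j$, with non-zero critical value. A general point outside $D$ gives in the same way a linear form with a non-degenerate critical point and non-zero critical value.

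Let $L=\{[s]\in\PP^{k-1}\mid\sum s_j^2=0,\ \text{all }s_j\ne0\}$. The map
\[
L\times W_1\times\dots\times W_k\longrightarrow X,\qquad([s],y_1,\dots,y_k)\longmapsto[s_1y_1,\dots,s_ky_k]
\]
is an \'etale covering of the open subset $X^\circ$ where all $q_j(x_j)\ne0$. Its deck transformations are changes of signs. So the factors induce a decomposition $T|_{X^\circ}=T_0\oplus T_1\oplus\dots\oplus T_k$.

A linear form $(\xi_1,\dots,\xi_k)$ on $\bigoplus V_j$ pulls back to $\sum s_j\xi_j(y_j)$. At a singular point of its zero locus, each $\xi_j|_{W_j}$ is critical, and so the Hessian is block diagonal. Hence at any cusp over $X^\circ$, the line $\ker h$ lies in exactly one summand $T_i$. This divides $I_\cusp\cap\pi_1^{-1}(X^\circ)$ into disjoint closed subsets.

The subset is non-empty for each $i\ge1$. Indeed, fix $[\sigma]\in L$. After scaling, we can choose each $\xi_j$ with a critical point of critical value $\sigma_j$, of type $A_2$ for $j=i$ and non-degenerate for $j\ne i$. Then
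\[
\sum s_j\xi_j(y_j)=\sum s_j\sigma_j+\sum s_j\big(\xi_j(y_j)-\sigma_j\big).
\]
The first sum is the equation of the tangent hyperplane to the quadric $L$ at $[\sigma]$, and has non-degenerate Hessian there. (For $k=2$, the point $[\sigma]$ is isolated in $L$ and this sum is zero.) So we get a cusp with $\ker h\subset T_i$. By Lemma \ref{lem:quad} (3), $\Cusp(X)$ has at least $k$ components.

For the first assertion, take $k=2$, $(n_1,c_1)=(n-1,c-2)$, and let $Y_2$ be a conic. For the second, take $k=c-1$ conics.
\end{proof}

The smallest of these examples is an intersection of three quadrics in $\PP^5$ whose only singularities are eight ordinary double points. It has no free line, since its canonical class is trivial. So condition (a) cannot be removed from Theorem \ref{thm:gen}.

\subsection{An equation of higher degree}

\begin{proposition}\label{prop:ex2}
Let $n\ge2$, $c\ge1$, $d_1\ge3$ and $d_2,\dots,d_c\ge2$. There is a smooth $n$-dimensional complete intersection of multidegree $(d_1,\dots,d_c)$ whose cuspidal locus is reducible.
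\end{proposition}

\begin{proof}
Take homogeneous coordinates $(x,y_1,\dots,y_N)$ and put $o=[1,0,\dots,0]$. Let $X$ be defined by
\begin{equation}\label{ex2}
x^3G(x,y)+G_1(y)=G_2(y)=\dots=G_c(y)=0,
\end{equation}
where $G$ and $G_i$ are general forms of degrees $d_1-3$ and $d_i$. The varieties $Y=\{G_2=\dots=G_c=0\}$ and $\Delta=Y\cap\{G_1=0\}$ in $\PP^{N-1}$ are smooth, of dimensions $n$ and $n-1$. The first equation of \eqref{ex2} moves in a linear system without base points, and the cone over $Y$ is smooth away from $o$. So $X$ is smooth by Bertini's theorem.

The bundle $N_{\Delta/\PP^{N-1}}(-1)$ is ample, so the map $\pi_2$ for $\Delta$ is finite. Hence the tangent hyperplanes of $\Delta$ form a family of dimension $N-2$, and by \eqref{dpi} the general one has non-degenerate Hessian. It is not tangent to $Y$ at its point of contact with $\Delta$, and $G(0,y)\ne0$ at that point. Near that point, $G_1$ equals $x^3$ times a unit on $X$. In suitable local coordinates $(u_1,\dots,u_{n-1},x)$ on $X$, the hyperplane spanned by this one and $o$ therefore has the equation
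\[
u_1^2+\dots+u_{n-1}^2+x^3\cdot(\text{unit})=0.
\]
This is an $A_2$-singularity. By dimension, these hyperplanes fill a component of $\Cusp(X)$, all of whose members contain $o$.

It remains to find a cusp whose hyperplane does not contain $o$. Write $(x,u_1,\dots,u_n,z_2,\dots,z_c)$ for the affine coordinates on $y_N=1$. The equations
\[
x^3=1+u_1^2+\dots+u_{n-1}^2+u_n^3,\qquad z_2=\dots=z_c=0,
\]
homogenized by powers of $y_N$, have the form \eqref{ex2}. Their zero locus is smooth at $(1,0,\dots,0)$. The hyperplane $x=1$ cuts an $A_2$-singularity there, and does not contain $o$. A cusp persists under small perturbations of the equations, since $\det h$ has non-zero differential there and the remaining conditions are open. So the required cusp exists for all equations \eqref{ex2} in a non-empty Euclidean open set. This set contains equations which are general in the above sense.
\end{proof}

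\subsection{Conclusions}

\begin{theorem}\label{thm:main}
Fix $n\ge2$, $c\ge1$ and integers $d_1,\dots,d_c\ge2$. Consider complete intersections $X\subset\PP^{n+c}$ of multidegree $(d_1,\dots,d_c)$.
\begin{enumerate}
\item The cuspidal locus is empty or irreducible for every smooth $X$ if and only if $d_1=\dots=d_c=2$.
\item The cuspidal locus is empty or irreducible for every integral $X$ if and only if $d_1=\dots=d_c=2$ and $c\le2$. The same holds with ``normal'' in place of ``integral''.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Lemma \ref{lem:quad} (2), Corollary \ref{cor:ci} and Theorem \ref{thm:two}. They are necessary by Propositions \ref{prop:ex1} and \ref{prop:ex2}.
\end{proof}

Two further questions are not settled here. We do not know whether $c-1$ is the largest possible number of components for a singular complete intersection of $c\ge3$ quadrics. Nor do we know whether the cuspidal locus is empty or irreducible for every smooth variety cut out by quadrics. By Section \ref{s:q}, a counterexample would have dimension $n\ge3$ and would be covered by lines with $-K_X\cdot l>\max\{n/2,\,n+1-c\}$.

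\section{Appendix. Birational types for Segre surfaces}
Let $X$ be a Segre surface. If $d=4$, then $\Cusp(X)$ is birational to $X$, so it is rational. The seven symbols with $d=5$ are the partitions of $5$, and $r$ is the number of parts. Let $C$ be the smooth projective curve with function field
\[
\CC(t)\big(\sqrt{\varphi_1(t)},\dots,\sqrt{\varphi_{r-1}(t)}\,\big),\qquad\varphi_i(t)=\frac{a_i-t}{a_r-t},
\]
and let $\bar\Gamma\simeq\{\pm1\}^{r-1}$ be the Galois group of $C\to\PP^1$.

\begin{proposition}
If $d=5$, then $\Cusp(X)$ is birational to $(C\times C)/\bar\Gamma$, where the action is diagonal. For the symbol $[11111]$, the curve $C$ has genus five. For $[1112]$ it is elliptic, and $\Cusp(X)$ is birational to the Kummer surface of $C\times C$. For $[113]$, $[122]$, $[14]$, $[23]$ and $[5]$, the cuspidal locus is rational.
\end{proposition}

\begin{proof}
Since $\dim R=\dim V$, the covering \eqref{cover} shows that $\Phi_0$ is a point $y$, and that $g\mapsto gy$ is a linear isomorphism $R\to V$. So $\Cusp(X)$ is birational to the quotient of $\tilde E$ by scaling of $g$. At a general point of $\tilde E$, the element $g^2\in R$ is a constant multiple of $(t-\lambda)(t-\mu)$ for some $\mu$. The function field of the quotient is generated by $\lambda$, $\mu$ and the ratios
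\[
g(a_i)/g(a_r)=\sqrt{\varphi_i(\lambda)\varphi_i(\mu)},\qquad1\le i<r.
\]
This is the field of $\bar\Gamma$-invariant functions on $C\times C$.

By the Hurwitz formula, $C$ has genus $5$ for $r=5$, genus $1$ for $r=4$, and genus $0$ for $r\le3$. In the last case the quotient is a unirational surface, so it is rational by Castelnuovo's theorem. For $r=4$, the group $\bar\Gamma\simeq\{\pm1\}^3$ acts faithfully on the elliptic curve $C$. For a suitable origin, it is therefore generated by $-1$ and the translations by $C[2]$. The isogeny $(p,q)\mapsto(p+q,p-q)$ of $C\times C$ has the diagonal copy of $C[2]$ as its kernel. Hence $(C\times C)/\bar\Gamma\simeq(C\times C)/\{\pm1\}$.
\end{proof}

\begin{thebibliography}{KKT}
\bibitem[Be]{Be} A. Beauville, {\em Complex manifolds with split tangent bundle}, in: Complex Analysis and Algebraic Geometry, de Gruyter, 2000, 61--70.

\bibitem[BFP]{BFP} D. Bricalli, F. F. Favale and G. P. Pirola, {\em On the irreducibility of Hessian loci of cubic hypersurfaces}, Forum Math. Sigma {\bf 13} (2025), e80.

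\bibitem[Hi]{Hi} N. J. Hitchin, {\em Complex manifolds and Einstein's equations}, Lecture Notes in Math. {\bf 970}, Springer, 1982, 73--99.

\bibitem[H]{H} N. Honda, {\em Segre quartic surfaces and minitwistor spaces}, arXiv:2009.05242.

\bibitem[HM]{HM} N. Honda and A. Minagawa, {\em On the cuspidal locus in the dual varieties of Segre quartic surfaces}, arXiv:2108.07065.

\bibitem[HN]{HN} N. Honda and F. Nakata, {\em Minitwistor spaces, Severi varieties, and Einstein-Weyl structure}, arXiv:0901.2264.

\bibitem[IR]{IR} P. Ionescu and F. Russo, {\em Manifolds covered by lines and the Hartshorne Conjecture for quadratic manifolds}, arXiv:1209.2047.

\bibitem[Je]{Je} Y. Jeong, {\em Moduli map of second fundamental forms on a nonsingular intersection of two quadrics}, arXiv:1706.00551.

\bibitem[KKT]{KKT} L. Kayser, A. Kretschmer and S. Telen, {\em Logarithmic discriminants of hyperplane arrangements}, arXiv:2410.11675.

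\bibitem[KV]{KV} D. Kerner and V. Vinnikov, {\em Determinantal representations of singular hypersurfaces in $\PP^n$}, arXiv:0906.3012.

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem[Tev]{Tev} E. Tevelev, {\em Projectively dual varieties}, arXiv:math/0112028.

\bibitem[WZ]{WZ} J. Weyman and A. Zelevinsky, {\em Singularities of hyperdeterminants}, Ann. Inst. Fourier {\bf 46} (1996), 591--644.
\end{thebibliography}
\end{document}
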